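\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hyp}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\title{\Large Large Deviation Principle for the Range of Random Walks on $\ZZ$\\ and Failure of Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Hamana and Kesten proved that the upper tail of the range of a random walk on $\ZZ^d$ has an exponential rate, and that this rate is convex when $d\geq2$. We show that it need not be convex when $d=1$. For every walk on $\ZZ$, the range satisfies a full large deviation principle whose rate function is the minimum of two convex functions, one for each direction of travel. For bounded steps we give a necessary and sufficient condition for convexity of the upper-tail rate. It is violated by centred walks arbitrarily close to the simple random walk. Convexity can fail on any number of disjoint intervals, and the walk conditioned on a large range then changes direction from one side of each interval to the other.
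\end{abstract}

\tableofcontents

\section{Introduction}

By the Kesten--Spitzer--Whitman theorem \cite{Spi}, the range $R_n$ of a random walk on $\ZZ^d$, that is, the number of sites it visits in $n$ steps, satisfies a law of large numbers. The study of its lower deviations goes back to Donsker and Varadhan \cite{DV}. For upper deviations, Hamana and Kesten \cite{HK01} proved that when $d\geq2$ the limit
\begin{equation}\label{eq:psi}
\psi(x)=-\lim_{n\to\infty}\frac1n\log\PP(R_n\geq nx)
\end{equation}
exists and is convex. Their method places two trajectories so that they hardly overlap, for which there may be no room on the line. They treated $d=1$ by a separate argument in \cite{HK02}. It gives the existence, continuity and monotonicity of $\psi$ but, for general step laws, not its convexity. To our knowledge, whether $\psi$ is always convex in dimension one has remained open since then.

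In this article we answer this question in the negative and determine the mechanism responsible. A walk on $\ZZ$ can make its range large by travelling to the right or by travelling to the left. The two strategies cannot be combined freely, because the second part of the trajectory would run over the first. Theorem~\ref{thm:ldp} shows that this is the only obstruction to convexity, and Theorem~\ref{thm:criterion} says exactly when it matters for bounded steps. The counterexamples are given by Theorem~\ref{thm:perturb} and Corollary~\ref{cor:counter}.

\subsection{Main results}

Let $X_1,X_2,\dots$ be independent with common law $p$ on $\ZZ$. Set $S_0=0$, $S_n=X_1+\dots+X_n$ and
\[
R_n=\#\{S_0,\dots,S_n\}-1 .
\]
This differs by at most one from the range as defined in \cite{HK02}.

\begin{hyp}\label{hyp}
The support of $p$ generates $\ZZ$ and contains integers of both signs.
\end{hyp}

\noindent Nothing is lost by assuming this. Dividing the steps by their greatest common divisor does not change $R_n$, and if no two steps have opposite signs then $R_n$ is binomial. No moment condition is imposed.

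For $n\geq1$, consider the events
\begin{align*}
B_n^+&=\{0\leq S_j<S_n\text{ for all }0\leq j<n\},\\
B_n^-&=\{0\geq S_j>S_n\text{ for all }0\leq j<n\},\\
B_n^0&=\{S_n=0\text{ and }S_j\geq0\text{ for all }0\leq j<n\}.
\end{align*}
The corresponding trajectories are called \emph{right bridges}, \emph{left bridges} and \emph{excursions}. For $\tau\in\{-,0,+\}$ and $\lambda\in\RR$, let
\[
Z_n^\tau(\lambda)=\EE\big[e^{\lambda R_n};B_n^\tau\big],\qquad
\Lambda_\tau(\lambda)=\sup_{n\geq1}\frac1n\log Z_n^\tau(\lambda).
\]
Each $\Lambda_\tau$ is finite, convex, non-decreasing and $1$-Lipschitz. For $\sigma\in\{-,+\}$ we define
\begin{equation}\label{eq:defI}
F_\sigma=\max\{\Lambda_0,\Lambda_\sigma\},\qquad
I_\sigma(x)=\sup_{\lambda\in\RR}\{\lambda x-F_\sigma(\lambda)\},\qquad
\psi_\sigma(x)=\inf_{y\geq x}I_\sigma(y).
\end{equation}
The functions $I_\sigma$ and $\psi_\sigma$ are convex. Our first result is a large deviation principle (LDP) for each direction of travel.

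\begin{theorem}\label{thm:ldp}
Assume Hypothesis~\ref{hyp} and let $\sigma\in\{-,+\}$. The function $I_\sigma$ is finite and continuous on $[0,1]$ and infinite elsewhere. For all open $U\subseteq\RR$ and closed $V\subseteq\RR$,
\begin{align}
\liminf_{n\to\infty}\frac1n\log\PP(R_n/n\in U,\ \sigma S_n\geq0)&\geq-\inf_U I_\sigma,\label{eq:lower}\\
\limsup_{n\to\infty}\frac1n\log\PP(R_n/n\in V,\ \sigma S_n\geq0)&\leq-\inf_V I_\sigma.\label{eq:upper}
\end{align}
Consequently, $R_n/n$ satisfies a full LDP with rate function $I=\min\{I_-,I_+\}$, and
\begin{equation}\label{eq:psimin}
\psi(x)=\min\{\psi_-(x),\psi_+(x)\},\qquad 0\leq x<1 .
\end{equation}
\end{theorem}

We extend $\psi$ to $x=1$ by continuity. The definition \eqref{eq:defI} reflects the geometry of the line. A level lying between $0$ and $S_n$ is crossed once more in one direction than in the other, and that direction is the same for all such levels. Every other level is crossed equally often in both directions. A trajectory can therefore combine excursions with right bridges, or excursions with left bridges, but not the two kinds of bridges.

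When one direction is always at least as good as the other, convexity follows.

\begin{corollary}\label{cor:convex}
Assume Hypothesis~\ref{hyp}. The functions $I$ and $\psi$ are convex in each of the following cases.
\begin{enumerate}
\item There is $\beta\in\RR$ such that $p(k)=e^{\beta k}p(-k)$ for all $k$. This includes all symmetric laws and all laws on $\{-1,0,1\}$.
\item $\EE[e^{\beta|X_1|}]=\infty$ for all $\beta>0$.
\end{enumerate}
\end{corollary}

\noindent The second case rests on the averaging method of \cite{HK01}, and we claim no novelty for the convexity of $\psi$ there. For bounded steps we have an exact criterion, in which $\partial$ denotes the subdifferential.

\begin{theorem}\label{thm:criterion}
Assume Hypothesis~\ref{hyp} and let $p$ be finitely supported. Then $\psi$ is convex on $[0,1]$ if and only if
\[
\partial\Lambda_+(\lambda)\cap\partial\Lambda_-(\lambda)\neq\emptyset
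\quad\text{for every $\lambda>0$ such that }\Lambda_+(\lambda)=\Lambda_-(\lambda).
\]
\end{theorem}

To violate this condition we perturb the law $p_0=\frac12(\delta_{-1}+\delta_1)$. Call a finitely supported function $q:\ZZ\to\RR$ \emph{admissible} if $\sum_kq(k)=0$ and $q(k)\geq0$ for $k\neq\pm1$. Then $p_\eps=p_0+\eps q$ is a probability law satisfying Hypothesis~\ref{hyp} for all small $\eps>0$. We associate with $q$ the polynomial
\begin{equation}\label{eq:Pq}
P_q(t)=\sum_{k\geq1}C_k\,\chi_k(t),\qquad
C_k=\sum_{j\geq k}\big(q(j)-q(-j)\big),\qquad
\chi_k(t)=kt^{k-1}-(k-1)t^k .
\end{equation}
Since $\chi_k(1)=1$, the mean of $p_\eps$ is $\eps P_q(1)$. We write $t(x)=\sqrt{(1-x)/(1+x)}$.

\begin{theorem}\label{thm:perturb}
Let $q$ be admissible, let $x\in(\frac13,1)$, and consider the walk with step law $p_\eps$.
\begin{enumerate}
\item Suppose that $t(x)$ is a simple zero of $P_q$, and let $J\subseteq[0,1]$ be an open interval containing $x$. Then $\psi$ is not convex on $J$, for all sufficiently small $\eps>0$.
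\item Suppose that $P_q(t(x))$ is non-zero, with sign $\sigma$. Then, for all sufficiently small $\eps>0$,
\[
\lim_{n\to\infty}\PP(\sigma S_n>0\mid R_n\geq nx)=1 .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:counter}
\leavevmode
\begin{enumerate}
\item Let $\frac13<y_0<\dots<y_N<1$. There are centred laws on $[-N-2,N+2]\cap\ZZ$, arbitrarily close to $p_0$, for which $\psi$ is convex on none of the intervals $(y_{j-1},y_j)$ and
\[
\lim_{n\to\infty}\PP\big((-1)^jS_n>0\mid R_n\geq ny_j\big)=1,\qquad 0\leq j\leq N .
\]
\item Let $A\subset\ZZ$ be finite and contain $\pm1$. Then $\psi$ is convex for all laws with support $A$ if and only if $A\subseteq\{-1,0,1\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Any real numbers $C_1,\dots,C_K$ arise from an admissible $q$ supported in $[-K,K]$. Indeed, they prescribe only the differences $q(k)-q(-k)$, and the sum $q(1)+q(-1)$ can be used to make the total mass zero. The polynomials $\chi_1,\dots,\chi_K$ have degrees $0,2,3,\dots,K$, and $\chi_k'(t)=k(k-1)t^{k-2}(1-t)$. They thus form a basis of the polynomials $P$ of degree at most $K$ with $P'(1)=0$. For the first item, choose $x_j\in(y_{j-1},y_j)$ and apply Theorem~\ref{thm:perturb} with
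\[
P_q(t)=(1-t)^2\prod_{j=1}^N\big(t-t(x_j)\big).
\]

One direction of the second item is Corollary~\ref{cor:convex}. For the other, we may assume by symmetry that $A$ contains some $K\geq2$. Let $q(K)=1$ and $q=\eta$ on the rest of $A\setminus\{\pm1\}$. For $\eta=0$, and hence for small $\eta>0$, we have $P_q'(\frac12)>0$. The difference $q(1)-q(-1)$ affects only the constant term of $P_q$, and we choose it so that $P_q(\frac12)=0$. Theorem~\ref{thm:perturb} applies at $x=\frac35$.
\end{proof}

\begin{remark}
For the other two assertions about large $n$ above, nothing depends on the rate of convergence; as for $\eps$, the proof of Theorem~\ref{thm:perturb} uses the implicit function theorem and gives no numerical threshold. The restriction $x>\frac13$ comes from the elementary convergence estimate in Lemma~\ref{lem:analytic}.
\end{remark}

\subsection{Three representative walks}

\textit{1.} For the simple random walk, the range of a bridge equals its span. One finds $\Lambda_\pm(\lambda)=\log\cosh\lambda$ for $\lambda>0$, and $\psi$ is the Cram\'er rate function of a single step on $[0,1]$. The two directions are tied for every $\lambda$, which is why small perturbations can break the tie in different ways at different values of $\lambda$.

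\textit{2.} Consider the law
\[
p(-1)=\tfrac{1+3\eps}{2},\qquad p(1)=\tfrac{1-11\eps}{2},\qquad p(2)=4\eps ,
\]
which has mean $\eps>0$. Here $P_q(t)=(2t-1)(3-2t)$. For small $\eps$, the function $\psi$ is not convex near $\frac35$. Conditioned on $R_n\geq n/2$ the walk ends on the right, whereas conditioned on $R_n\geq3n/4$ it ends on the left, against its drift.

\textit{3.} The law
\[
p(-2)=3\eps,\qquad p(-1)=\tfrac{1-7\eps}{2},\qquad p(1)=\tfrac{1-\eps}{2},\qquad p(3)=\eps
\]
is centred and has $P_q(t)=(1-t)^2(1-2t)$. For small $\eps$ it is a recurrent walk with bounded steps for which $\psi$ is not convex.

\subsection{Sketch of proof}

Bridges of one orientation can be concatenated, and an excursion can be inserted at the top of another one. Ranges add under both operations. Gluing many short blocks gives the lower bound in Section~\ref{sec:lower}. The use of bridges goes back to Hammersley and Welsh \cite{HW}, but their unfolding by reflections is not available for an asymmetric step law.

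For the upper bound in Section~\ref{sec:upper}, we choose two rarely crossed levels, one near each endpoint of the trajectory, and sort the steps according to the three regions that these levels delimit. This produces two excursions and a bridge, at a subexponential cost. Regrouping a trajectory by spatial region is a technique of Fatras \cite{Fat}, who applied it to empirical measures of nearest-neighbour walks and also obtained a minimum over two directions. See \cite{Dau} for related cutting arguments for reducible Markov chains. Long jumps need a separate treatment.

In Section~\ref{sec:criterion} we show that excursions are strictly worse than the better kind of bridge, by a pattern-insertion argument in the style of Kesten \cite{Kes}. This yields Theorem~\ref{thm:criterion}. In Section~\ref{sec:perturb} we compute $\Lambda_+-\Lambda_-$ to first order in $\eps$ from the decomposition into irreducible bridges of \cite{Kes}. Renewal equations of this kind are standard for ballistic polymers, see \cite{IV}.

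\section{Notations and preliminary results}

\subsection{Words}

A \emph{letter} is an element of the support of $p$, and a \emph{word} is a finite sequence $\omega=(\omega_1,\dots,\omega_n)$ of letters. We write $|\omega|=n$ and
\[
s_j(\omega)=\sum_{i\leq j}\omega_i,\qquad s(\omega)=s_n(\omega),\qquad
\pp(\omega)=\prod_{i=1}^np(\omega_i),\qquad R(\omega)=\#\{s_0(\omega),\dots,s_n(\omega)\}-1 .
\]
We call $(s_j(\omega))_j$ the \emph{path} of $\omega$, $s(\omega)$ its \emph{displacement} and $\pp(\omega)$ its \emph{weight}. The events $B_n^\tau$ are identified with sets of words, and we put $Z_0^\tau=1$.

Reversing the order of the letters preserves weight and range. It exchanges the words of zero displacement that stay non-negative with those that stay non-positive. Hence replacing $p(k)$ by $p(-k)$ exchanges $\Lambda_+$ and $\Lambda_-$ and fixes $\Lambda_0$. It is therefore enough to prove Theorem~\ref{thm:ldp} for $\sigma=+$.

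\begin{lemma}[Connecting words]\label{lem:connect}
There are a constant $C_0$ and, for each $k\in\ZZ$, words $u_k$ and $d_k$ of displacement $k$ and length at most $C_0|k|$, with letters in a fixed finite set, such that
\begin{itemize}
\item the path of $u_k$ stays in $[\min(0,k),\max(0,k)+C_0]$;
\item the path of $d_k$ stays in $[\min(0,k)-C_0,\max(0,k)]$.
\end{itemize}
\end{lemma}

\begin{proof}
If $a$ and $-b$ are letters with $a,b>0$, then $-a=(b-1)a+a(-b)$, and similarly $b$ is a sum of letters. By Hypothesis~\ref{hyp}, the semigroup generated by the letters is thus $\ZZ$. Let $u_{\pm1}$ be a word of displacement $\pm1$ with its letters in non-increasing order. Its path is concave, so it stays above $\min(0,\pm1)$. Let $u_k$ consist of $|k|$ copies of $u_1$ or of $u_{-1}$, and let $d_k$ be the reversal of $u_k$.
\end{proof}

\subsection{Gluing bridges and excursions}

\begin{lemma}[Gluing]\label{lem:glue}
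For $\tau\in\{-,0,+\}$ and $m,n\geq1$, there is an injection $B_m^\tau\times B_n^\tau\to B_{m+n}^\tau$ under which weights multiply and ranges add.
\end{lemma}

\begin{proof}
For bridges we use concatenation. The two parts have exactly one site in common, so the ranges add.

For excursions $\omega$ and $\omega'$, insert $\omega'$ at the last time at which $\omega$ attains its maximum $M$. The two parts share only the site $M$. Suppose that the same word is obtained from two pairs, with maxima $M\leq M'$ and with the inserted words occupying the time intervals $J$ and $J'$. The path is at most $M$ outside the interior of $J$, and at least $M'$ on $J'$. As $J$ and $J'$ have the same length, $M=M'$. Both intervals then end at the last time at which the path is at least $M$. So $J=J'$ and the pairs coincide.
\end{proof}

Let $W_m^\tau(r)=\PP(B_m^\tau,\,R_m=r)$. By Lemma~\ref{lem:glue} we have $Z^\tau_{km}\geq(Z^\tau_m)^k$. Moreover, $Z_m^\tau(\lambda)$ is a sum of $m+1$ terms $W_m^\tau(r)e^{\lambda r}$. It follows that
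\begin{equation}\label{eq:Lambda}
\Lambda_\tau(\lambda)=\limsup_{n\to\infty}\frac1n\log Z_n^\tau(\lambda)
=\sup_{m,r}\frac{\log W_m^\tau(r)+\lambda r}{m}.
\end{equation}

We shall also use the following fact. If $\nu$ is a finitely supported law with positive mean, then
\begin{equation}\label{eq:diverge}
\sum_{n\geq1}\ \sum_{\omega\in B_n^+}\ \prod_{i=1}^n\nu(\omega_i)=\infty .
\end{equation}
Indeed, with positive probability the walk with step law $\nu$ stays non-negative forever and has infinitely many strict record times.

\section{The lower bound}\label{sec:lower}

\begin{proposition}\label{prop:lower}
The bound \eqref{eq:lower} holds for $\sigma=+$. The function $I_+$ is finite and continuous on $[0,1]$ and infinite elsewhere.
\end{proposition}

\begin{proof}
Let $\mathcal K\subseteq[0,1]\times(-\infty,0]$ be the closed convex hull of the points
\begin{equation}\label{eq:points}
\Big(\frac rm,\ \frac1m\log W_m^\tau(r)\Big),\qquad \tau\in\{0,+\},\quad W_m^\tau(r)>0 .
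\end{equation}
The function $x\mapsto-\sup\{y:(x,y)\in\mathcal K\}$ is proper, convex and lower semicontinuous. By \eqref{eq:Lambda}, its Legendre transform is $F_+$. By the Fenchel--Moreau theorem, this function is $I_+$.

In particular, $I_+=\infty$ outside $[0,1]$. A single positive letter is a bridge, so $I_+(1)<\infty$. Repeating a fixed excursion keeps the range bounded at a fixed cost per step, so $I_+(0)<\infty$. Being convex and lower semicontinuous, $I_+$ is finite and continuous on $[0,1]$.

The function
\[
H(x)=\inf_{\delta>0}\liminf_{n\to\infty}\frac1n\log\PP(|R_n/n-x|<\delta,\ S_n\geq0)
\]
is upper semicontinuous. To obtain $H\geq-I_+$, and hence \eqref{eq:lower}, it is thus enough to show that $H(x)\geq y$ whenever $(x,y)$ is a finite convex combination of the points \eqref{eq:points}. Let these points have parameters $(\tau_i,m_i,r_i)$ and coefficients $\alpha_i$.

Given $n$, take $k_i=\lfloor\alpha_in/m_i\rfloor$ words in $B_{m_i}^{\tau_i}$ with range $r_i$, for each $i$. Using Lemma~\ref{lem:glue} in a fixed order, glue the bridges into one bridge and the excursions into one excursion. Write the bridge, then the excursion, then as many copies of a fixed positive letter as are needed to reach length $n$. At most $\sum_im_i$ copies are needed. Different choices give different words, each with non-negative displacement and range $\sum_ik_ir_i+O(1)=nx+O(1)$. Their total weight is at least a constant times
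\[
\prod_iW_{m_i}^{\tau_i}(r_i)^{k_i}=e^{ny+O(1)} .
\]
Hence $H(x)\geq y$.
\end{proof}

\section{The upper bound}\label{sec:upper}

We fix $\lambda\in\RR$ and omit it from the notation. This section is devoted to the following estimate.

\begin{proposition}\label{prop:upper}
We have $\ \limsup_{n\to\infty}\frac1n\log\EE[e^{\lambda R_n};S_n\geq0]\leq F_+$.
\end{proposition}

\noindent The proof depends on the decay rates
\[
\theta_\pm=\liminf_{k\to+\infty}-\frac1k\log p(\pm k)\in[0,\infty].
\]

\subsection{Regrouping trajectories with bounded steps}

\begin{lemma}\label{lem:bounded}
Fix $D\geq1$. Let $Y_n^D$ be the sum of $\pp(\omega)e^{\lambda R(\omega)}$ over the words of length $n$ with letters in $[-D,D]$ and $s(\omega)\geq0$. Then $\log Y_n^D\leq nF_++O(\sqrt n\log n)$.
\end{lemma}

\begin{proof}
Constants may depend on $p$, $D$ and $\lambda$. Let $N=\lceil\sqrt n\rceil$, with $n$ so large that $N>D+C_0$. Let $\omega$ be one of the words in the sum, and put $s=s(\omega)$.

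\emph{Choice of levels.} Say that a step \emph{meets} $c\in\ZZ$ if $c$ lies in the closed interval between its endpoints. A step meets at most $D+1$ integers. We can therefore choose integers
\[
c_1\in[-2N,-N),\qquad c_2\in(s+N,s+2N],
\]
each of which is met by at most $(D+1)N$ steps.

\emph{Modification.} For $c\in\{c_1,c_2\}$, replace each step from $y$ to $y'$ by $d_{c-y}u_{y'-c}$ if $y<c<y'$, and by $u_{c-y}d_{y'-c}$ if $y>c>y'$. Then put $u_{-c_1}$ in front of the word and $d_{c_2-s}$ behind it. Call the result $\omega'$, and start its path at $c_1$. By Lemma~\ref{lem:connect}, this path ends at $c_2$, never jumps strictly over $c_1$ or $c_2$, and visits these two sites $O(N)$ times. Only $O(N)$ letters have been added, all from a fixed finite set. Hence
\[
0\leq|\omega'|-n=O(N),\qquad |R(\omega')-R(\omega)|=O(N),\qquad \pp(\omega)\leq e^{O(N)}\pp(\omega').
\]

\emph{Regrouping.} Label a step of $\omega'$ \emph{low} if one of its endpoints is below $c_1$, \emph{high} if one of its endpoints is above $c_2$, and \emph{central} otherwise. The label can change only at a visit to $c_1$ or $c_2$. Each maximal run of low steps starts and ends at $c_1$ and stays weakly below it, and similarly for high steps at $c_2$. Let $e_1$, $b$ and $e_2$ be the words formed by the low, central and high steps, in their original order. Then $e_2$ and the reversal of $e_1$ are excursions or empty. The path of $b$ runs from $c_1$ to $c_2$ inside $[c_1,c_2]$, so $b$ followed by a fixed positive letter is a right bridge. The three paths share only the sites $c_1$ and $c_2$, whence
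\[
R(\omega')=R(e_1)+R(b)+R(e_2),\qquad \pp(\omega')=\pp(e_1)\pp(b)\pp(e_2).
\]

\emph{Counting.} The word $\omega'$ is determined by $(e_1,b,e_2)$ and the sequence of labels, which changes $O(N)$ times. The word $\omega$ is determined by $\omega'$ and the locations of the $O(N)$ added words. So each triple comes from at most $e^{O(N\log n)}$ words $\omega$, and
\[
Y_n^D\leq e^{O(N\log n)}\sum_{n\leq m_1+m_2+m_3\leq n+O(N)}Z_{m_1}^0Z_{m_2}^+Z_{m_3}^0 .
\]
Since $Z_m^0$ and $Z_m^+$ are at most $e^{mF_+}$, the lemma follows.
\end{proof}

\subsection{Exponentially decaying right tails}

A jump whose length is of order $n$ may cross every candidate level. We first break such jumps into bounded steps of nearly the same total cost.

\begin{lemma}[Splitting long jumps]\label{lem:split}
For all $\eps,K>0$ there is $D$ with the following property. For each letter $k$ with $|k|>D$, there is a word $\gamma_k$ of displacement $k$, with letters in $[-D,D]$, such that
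\[
p(k)\leq e^{\eps|k|-K|\gamma_k|}\,\pp(\gamma_k).
\]
\end{lemma}

\begin{proof}
By symmetry we consider $k>0$. If $\theta_+=\infty$, take $\gamma_k=u_k$. Then $e^{-K|\gamma_k|}\pp(\gamma_k)\geq e^{-Ck}$ for some $C$, and this exceeds $p(k)$ for large $k$.

If $\theta_+<\infty$, choose a letter $a\geq4K/\eps$ with $p(a)\geq e^{-(\theta_++\eps/4)a}$. Let $\gamma_k$ consist of $\lfloor k/a\rfloor$ copies of $a$ followed by $u_{k\bmod a}$. There is $c>0$ such that, for large $k$,
\[
e^{-K|\gamma_k|}\pp(\gamma_k)\geq ce^{-(\theta_++\eps/2)k}\qquad\text{and}\qquad p(k)\leq e^{-(\theta_+-\eps/4)k}.
\]
In both cases the letters used form a finite set, and it remains to take $D$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper} when $\theta_+>0$]
The positive part $X_1^+$ has an exponential moment. By Chebyshev's inequality, there is $C$ such that
\[
e^{|\lambda|n}\,\PP\Big(\sum_{i\leq n}X_i^+>Cn\Big)\leq e^{nF_+}\qquad\text{for all }n .
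\]
If $S_n\geq0$, then $\sum_i|X_i|\leq2\sum_iX_i^+$. It therefore suffices to bound the sum $Y_n$ of $\pp(\omega)e^{\lambda R(\omega)}$ over the words of length $n$ with $s(\omega)\geq0$ and $\sum_i|\omega_i|\leq2Cn$.

Fix $\eps>0$ and $0<z<e^{-F_+}$. Choose $K$ so large that $\eta=e^{-K+|\lambda|+|\log z|}$ satisfies $z(1+2\eta)<e^{-F_+}$, and take $D$ from Lemma~\ref{lem:split}. Replace each letter $k$ of $\omega$ with $|k|>D$ by $\gamma_k$. Let $\omega'$ be the result and $\ell$ the total length of the inserted words. The displacement is unchanged, while the length and the range change by at most $\ell$. Hence
\[
z^n\pp(\omega)e^{\lambda R(\omega)}\leq e^{2\eps Cn}\,\eta^\ell\, z^{|\omega'|}\pp(\omega')e^{\lambda R(\omega')}.
\]
We recover $\omega$ from $\omega'$ if we know, for each letter of $\omega'$, whether it is original, the first letter of an inserted word, or a later letter of one. Summing over these markings gives
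\[
z^nY_n\leq e^{2\eps Cn}\sum_{m\geq1}\big(z(1+2\eta)\big)^mY_m^D .
\]
The series converges by Lemma~\ref{lem:bounded}. Thus $\limsup_n\frac1n\log Y_n\leq2\eps C-\log z$. We conclude by letting $\eps\to0$ and $z\to e^{-F_+}$.
\end{proof}

\subsection{Heavy right tails}

When $\theta_+=0$, a shift of order $n$ to the right has subexponential cost. We average over such shifts, as in \cite{HK01}. Taking $C=0$ in the next lemma completes the proof of Proposition~\ref{prop:upper}.

\begin{lemma}\label{lem:heavy}
If $\theta_+=0$, then $\ \limsup_n\frac1n\log\EE[e^{\lambda R_n};S_n\geq-Cn]\leq\Lambda_+$ for all $C\geq0$.
\end{lemma}

\begin{proof}
Fix an integer $K\geq\max(C,1)$, a number $\eps>0$, and a letter $a\geq1/\eps$ with $p(a)\geq e^{-\eps a}$. Put $N=Kn$. For an integer $v\in[2N,3N)$, let $\gamma_v$ consist of $\lfloor v/a\rfloor$ copies of $a$ followed by $u_{v\bmod a}$. There is $C_1$, independent of $n$, such that $|\gamma_v|\leq\ell$ and $\pp(\gamma_v)\geq e^{-\ell}$, where $\ell=3\eps N+C_1$.

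Choose a finite set $\Gamma$ of words of length $n$ and displacement at least $-N$ such that
\[
Y=\sum_{\omega\in\Gamma}\pp(\omega)e^{\lambda R(\omega)}\geq\tfrac12\EE[e^{\lambda R_n};S_n\geq-Cn].
\]
Let $Q$ be the law on $\Gamma$ proportional to $\pp\,e^{\lambda R}$. Sample $\omega^1,\dots,\omega^k$ from $Q$ and $v_1,\dots,v_k$ uniformly from $[2N,3N)\cap\ZZ$, all independently. Consider the word $\omega^1\gamma_{v_1}\cdots\omega^k\gamma_{v_k}$. Its $j$-th block starts at $T_j$, where $T_1=0$ and $T_{j+1}-T_j=s(\omega^j)+v_j\geq N$. Let $V_j$ be the set of sites of the path of $\omega^j$, and put
\[
O=\sum_{i<j}\#\big((T_i+V_i)\cap(T_j+V_j)\big).
\]

Fix $i$ and let $\mathcal F$ be generated by $\omega^1,v_1,\dots,v_{i-1},\omega^i$. For $j>i$, conditionally on $\mathcal F$, $T_{j-1}$ and $\omega^{j-1}$, the variable $T_j$ is uniform on $N$ consecutive integers. The $T_j$ are at mutual distances at least $N$. So for every $y\in\ZZ$,
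\[
\sum_{j>i}\PP(T_j=y\mid\mathcal F)\leq\frac1N\sum_{j>i}\PP(|T_j-y|<N\mid\mathcal F)\leq\frac2N .
\]
The sets $V_j$ have a common law and at most $n+1$ elements, and $V_j$ is independent of $(\mathcal F,T_j)$. It follows that $\EE[O]\leq2k(n+1)^2/N\leq8kn/K$. We can therefore fix $v_1,\dots,v_k$ so that $O\leq16kn/K$ with $Q^{\otimes k}$-probability at least $\frac12$.

Since $\Gamma$ is finite, there is $L$, independent of $k$, such that adding $L$ letters $a$ at each end of our word always gives a right bridge. This bridge has a fixed length $m\in[kn,k(n+\ell)+2L]$, and it determines $\omega^1,\dots,\omega^k$. Its range differs from $\sum_jR(\omega^j)$ by at most $O+k(\ell+1)+2L+1$. Hence
\[
e^{m\Lambda_+}\geq Z_m^+\geq\tfrac12Y^kp(a)^{2L}\exp\Big(-k\ell-|\lambda|\big(16kn/K+k(\ell+1)+2L+1\big)\Big).
\]
Letting $k\to\infty$, we obtain
\[
\log Y\leq n\Lambda_++(\ell+1)(1+|\lambda|+|\Lambda_+|)+16|\lambda|n/K .
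\]
Divide by $n$ and let $n\to\infty$, then $\eps\to0$, then $K\to\infty$.
\end{proof}

\subsection{Proof of the large deviation principle}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
For all $x,\lambda\in\RR$ and $\delta>0$, Proposition~\ref{prop:upper} and Chebyshev's inequality give
\[
\limsup_{n\to\infty}\frac1n\log\PP(|R_n/n-x|\leq\delta,\ S_n\geq0)\leq F_+(\lambda)-\lambda x+|\lambda|\delta .
\]
Since $R_n/n\in[0,1]$, optimising over $\lambda$ and using a finite cover of $V\cap[0,1]$ proves \eqref{eq:upper}. The lower bound and the properties of $I_\sigma$ are given by Proposition~\ref{prop:lower}. The events $\{S_n\geq0\}$ and $\{S_n\leq0\}$ cover the whole space, which yields the LDP with rate function $I$. Finally, the continuity of $I_\sigma$ on $[0,1]$ shows that
\begin{equation}\label{eq:psisigma}
-\lim_{n\to\infty}\frac1n\log\PP(R_n\geq nx,\ \sigma S_n\geq0)=\psi_\sigma(x),\qquad0\leq x<1,
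\end{equation}
and \eqref{eq:psimin} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
By symmetry, we may assume $\beta\geq0$ in the first case and $\theta_+=0$ in the second. It suffices to prove $\Lambda_-\leq\Lambda_+$, since then $I=I_+$ and $\psi=\psi_+$.

In the first case, changing all signs maps left bridges to right bridges, preserves the range and does not decrease the weight. In the second case, let $Z_m^{-,C}$ be the contribution to $Z_m^-$ of the bridges with displacement at least $-Cm$. Concatenation gives
\[
(Z_m^{-,C})^k\leq\EE[e^{\lambda R_{km}};S_{km}\geq-Ckm].
\]
So $Z_m^{-,C}\leq e^{m\Lambda_+}$ by Lemma~\ref{lem:heavy}, and we let $C\to\infty$.
\end{proof}

\section{The convexity criterion}\label{sec:criterion}

In this section, $p$ is supported in $[-D,D]$.

\begin{lemma}[Excursions are not optimal]\label{lem:strict}
For all $\lambda>0$, we have $\Lambda_0(\lambda)<\max\{\Lambda_-(\lambda),\Lambda_+(\lambda)\}$.
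\end{lemma}

\begin{proof}
Write $\Lambda$ for the right-hand side. We first check that $\Lambda>0$. By symmetry, assume $\EE[X_1]\geq0$. Then $\varphi=\EE[e^{\lambda X_1/D}]>1$, and the law $\nu(k)=p(k)e^{\lambda k/D}/\varphi$ has positive mean. A right bridge satisfies $R(\omega)\geq s(\omega)/D$. By \eqref{eq:diverge} we get $\sum_nZ_n^+\varphi^{-n}=\infty$, so $\Lambda\geq\log\varphi>0$.

Split an excursion $\omega$ at the first time it attains its maximum $M(\omega)$. Let $V^\uparrow$ and $V^\downarrow$ be the sets of sites visited by the two parts, and put
\[
\widetilde R(\omega)=\#V^\uparrow+\#V^\downarrow-2,\qquad O(\omega)=\#(V^\uparrow\cap V^\downarrow).
\]
Then $R=\widetilde R+1-O\leq\widetilde R$. The first part is a right bridge or is empty, and the second part followed by a negative letter is a left bridge. Hence, for some $C$,
\begin{equation}\label{eq:tildeZ}
\widetilde Z_n:=\sum_{\omega\in B_n^0}\pp(\omega)e^{\lambda\widetilde R(\omega)}\leq Cn\,e^{n\Lambda}.
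\end{equation}

Fix $\delta\in(0,\Lambda/\lambda)$ and a small $\delta'>0$, and let $k=\lceil\delta'n\rceil$. The excursions with $M\leq\delta n$ contribute at most $e^{\lambda\delta n}$ to $Z_n^0$. Those with $O>k$ contribute at most $e^{-\lambda k}\widetilde Z_n$. Let $Z_n'$ be the contribution of the remaining excursions, which have $M>\delta n$ and $O\leq k$. By \eqref{eq:Lambda}, it suffices to show that $Z_n'$ has exponential growth rate less than $\Lambda$.

The word $\zeta=u_Du_{-D}$ has zero displacement and visits $0,1,\dots,D$. Choose an integer $L$ such that its path stays in $[-L,L]$. Put $L'=2L+D$ and $m=\lfloor\delta n/L'\rfloor-1$. The \emph{zones}
\[
[iL'-L,\ (i+1)L'-L),\qquad1\leq i\leq m,
\]
are disjoint and lie in $(0,M)$. Given a $k$-element set $J\subseteq\{1,\dots,m\}$, insert $\zeta$ into $\omega$ at the first time the path is at least $iL'$, for each $i\in J$. The path of this copy of $\zeta$ stays in the $i$-th zone. The result $\omega'$ is thus an excursion with the same maximum and the same descending part, and $\widetilde R(\omega')\geq R(\omega)$. The pair $(\omega',J)$ determines $\omega$.

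The set $V^\downarrow$ meets every set of $D$ consecutive sites of $[0,M]$. Therefore each zone with index in $J$ contains a site visited by both parts of $\omega'$. At most $O(\omega)\leq k$ other zones contain such a site. It follows that $\omega'$ arises from at most $4^k$ pairs $(\omega,J)$, and so
\[
\binom mk\pp(\zeta)^kZ_n'\leq4^k\widetilde Z_{n+k|\zeta|}.
\]
Using \eqref{eq:tildeZ} and $\binom mk\geq(m/k)^k$, we get
\[
Z_n'\leq C(n+k|\zeta|)\,e^{n\Lambda}\Big(\frac{4e^{|\zeta|\Lambda}k}{\pp(\zeta)\,m}\Big)^k .
\]
If $\delta'$ is small enough, the last bracket is at most $\frac12$ for large $n$, which proves the lemma.
\end{proof}

We record a consequence of \eqref{eq:defI}. For $\lambda\geq0$ and $x\in[0,1]$,
\begin{equation}\label{eq:young}
\psi_\sigma(x)\geq\lambda x-F_\sigma(\lambda),\qquad\text{and for $\lambda>0$ equality holds if and only if }x\in\partial F_\sigma(\lambda).
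\end{equation}
Indeed, the infimum defining $\psi_\sigma(x)$ is attained, and for $y\geq x$ we have $I_\sigma(y)\geq\lambda y-F_\sigma(\lambda)\geq\lambda x-F_\sigma(\lambda)$. The first inequality is an equality exactly when $y\in\partial F_\sigma(\lambda)$. For $\lambda>0$, the second is an equality exactly when $y=x$.

\begin{lemma}\label{lem:gap}
Let $\lambda>0$ satisfy $\Lambda_+(\lambda)=\Lambda_-(\lambda)$ and $\partial\Lambda_+(\lambda)\cap\partial\Lambda_-(\lambda)=\emptyset$. Then $\psi$ is not convex on any interval of $[0,1]$ that meets both subdifferentials.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:strict}, $F_\pm=\Lambda_\pm$ near $\lambda$. By \eqref{eq:young}, $\psi$ lies above the line $x\mapsto\lambda x-\Lambda_+(\lambda)$ and touches it exactly on $\partial\Lambda_+(\lambda)\cup\partial\Lambda_-(\lambda)$. This set is a union of two disjoint closed intervals. For a convex function, the contact set with a supporting line is connected.
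\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The condition is necessary by Lemma~\ref{lem:gap}. Assume that it holds, and put $F=\max\{F_-,F_+\}$. We show that, for $0\leq x<1$,
\[
\psi(x)=\sup_{\lambda\geq0}\{\lambda x-F(\lambda)\},
\]
which implies convexity. The inequality $\geq$ follows from \eqref{eq:young}. Since $F(\lambda)\geq\lambda+\log p(a)$ for any positive letter $a$, the supremum is attained at some $\lambda\geq0$.

Suppose that $\lambda>0$, so that $x\in\partial F(\lambda)$. By Lemma~\ref{lem:strict}, $\partial F(\lambda)$ is the convex hull of the intervals $\partial\Lambda_\sigma(\lambda)=\partial F_\sigma(\lambda)$ over those $\sigma$ with $\Lambda_\sigma(\lambda)=F(\lambda)$. By assumption, the union of these intervals is already convex. Thus $x\in\partial F_\sigma(\lambda)$ for such a $\sigma$, and \eqref{eq:young} gives $\psi(x)\leq\lambda x-F(\lambda)$.

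Suppose that $\lambda=0$, so that $x\leq y:=F'(0+)$. There is $\sigma$ with $F_\sigma(0)=F(0)$ and $F_\sigma'(0+)=y$. Then $\psi(x)\leq I_\sigma(y)=-F(0)$.
\end{proof}

\section{Perturbations of the simple random walk}\label{sec:perturb}

Fix an admissible $q$, and write $\Lambda_\pm(\lambda;\eps)$ for the free energies associated with $p_\eps$. Words now have letters in the finite set $A=\{\pm1\}\cup\operatorname{supp}q$. We shall prove the following expansion.

\begin{proposition}\label{prop:expansion}
Let $\lambda_0>\frac12\log2$. The functions $\Lambda_\pm(\lambda;\eps)$, defined for small $\eps\geq0$, extend to real-analytic functions on a neighbourhood of $(\lambda_0,0)$. They satisfy $\Lambda_\pm(\lambda;0)=\log\cosh\lambda$ and
\begin{equation}\label{eq:firstorder}
\partial_\eps(\Lambda_+-\Lambda_-)(\lambda;0)=2\tanh(\lambda)\,P_q(e^{-\lambda}).
\end{equation}
\end{proposition}

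\subsection{The renewal equation}

A \emph{cut time} of a right bridge of length $n$ is a time $0<j<n$ such that $s_i<s_j\leq s_l$ whenever $i<j\leq l$. A bridge is \emph{irreducible} if it has no cut time. Every right bridge is a concatenation of irreducible ones in a unique way, and ranges add. For positive parameters, we therefore have
\begin{equation}\label{eq:renewal}
\sum_{n\geq0}Z_n^+z^n=\sum_{m\geq0}\Psi^m,\qquad
\Psi(z,\lambda,\eps)=\sum_{\omega\text{ irreducible}}z^{|\omega|}e^{\lambda R(\omega)}\prod_ip_\eps(\omega_i).
\end{equation}
Put $z_0=1/\cosh\lambda_0$ and $\nu_0(k)=z_0p_0(k)e^{\lambda_0k}$. Then $\nu_0$ is a law on $\{\pm1\}$ with positive mean.

\begin{lemma}\label{lem:analytic}
The series $\Psi$ converges absolutely and uniformly on a complex neighbourhood of $(z_0,\lambda_0,0)$, and $\Psi(z_0,\lambda_0,0)=1$.
\end{lemma}

\begin{proof}
Let $g(k)=1$ for $k\geq1$ and $g(k)=2k$ for $k\leq0$. We claim that every irreducible bridge satisfies
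\begin{equation}\label{eq:g}
\sum_ig(\omega_i)\leq1 .
\end{equation}
Let $0<y<s(\omega)$, and let $j$ be the first time with $s_j\geq y$. If $s_j>y$, then $y$ lies strictly inside a positive step. If $s_j=y$, then, as $j$ is not a cut time, a later negative step crosses the edge $\{y-1,y\}$. Counting the sites $y$ gives
\[
\sum_i\omega_i-1\leq\sum_i(\omega_i-1)^++\sum_i\omega_i^-,
\]
which is \eqref{eq:g}.

Since $\lambda_0>\frac12\log2$, we have $\nu_0(1)>2\nu_0(-1)$. So there is $\rho>1$ with $\nu_0(1)\rho^{-1}+\nu_0(-1)\rho^2<1$, and then $\delta>0$ with
\[
\kappa=\sum_{k\in A}(\nu_0(k)+\delta)\rho^{-g(k)}<1 .
\]
A right bridge satisfies $R(\omega)\leq s(\omega)$. Near $(z_0,\lambda_0,0)$, the term of $\Psi$ indexed by $\omega$ thus has modulus at most $\prod_i(\nu_0(\omega_i)+\delta)$. By \eqref{eq:g}, the sum of these bounds is at most $\rho\sum_n\kappa^n<\infty$.

For $\eps=0$, only bridges with letters $\pm1$ contribute, and these satisfy $R(\omega)=s(\omega)$. Hence $Z_n^+(\lambda_0)z_0^n$ is the probability of $B_n^+$ under the step law $\nu_0$. The left-hand side of \eqref{eq:renewal} therefore converges for $z<z_0$, and it diverges at $z_0$ by \eqref{eq:diverge}. By continuity, $\Psi(z_0,\lambda_0,0)=1$.
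\end{proof}

We have $\partial_z\Psi(z_0,\lambda_0,0)>0$. By the implicit function theorem, the equation $\Psi=1$ has a real-analytic solution $z(\lambda,\eps)$ near $(\lambda_0,0)$. For $\eps\geq0$, this solution is the radius of convergence in \eqref{eq:renewal}, so $\Lambda_+(\lambda;\eps)=-\log z(\lambda,\eps)$ by \eqref{eq:Lambda}. Applying the same argument to $k\mapsto q(-k)$ treats $\Lambda_-$. It remains to prove \eqref{eq:firstorder}.

\subsection{The effect of a single jump}

\begin{proof}[Proof of \eqref{eq:firstorder}]
As $\lambda_0$ is arbitrary, we may take $\lambda=\lambda_0$. Put $t=e^{-\lambda}$. For $k\in A$, let $\mathcal M_k$ be the set of pairs $(\omega,j)$, where $\omega$ is an irreducible bridge with $\omega_j=k$ and all other letters equal to $\pm1$. Let
\[
A_k=\sum_{(\omega,j)\in\mathcal M_k}t^{\,s(\omega)-R(\omega)}\prod_{i\neq j}\nu_0(\omega_i).
\]
Termwise differentiation at $(z_0,\lambda,0)$ gives
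\begin{equation}\label{eq:ratio}
\partial_\eps\Lambda_+(\lambda;0)=\frac{\partial_\eps\Psi}{z\,\partial_z\Psi}
=\frac{z_0\sum_kq(k)t^{-k}A_k}{\nu_0(1)A_1+\nu_0(-1)A_{-1}} .
\end{equation}

To compute $A_k$, consider a two-sided path $(\Sigma_i)_{i\in\ZZ}$ with $\Sigma_0=0$ and $\Sigma_1=k$, whose other increments are independent with law $\nu_0$. Define its cut times as before. If all increments had law $\nu_0$, each time would be a cut time with some probability $\alpha>0$. By the ergodic theorem there would be infinitely many cut times in each direction. Changing one increment affects only finitely many of them, since $\Sigma_i\to\pm\infty$ as $i\to\pm\infty$.

The increments between the last cut time $j_-\leq0$ and the first cut time $j_+\geq1$, with the jump marked, thus form a random element of $\mathcal M_k$. It equals a given pair $(\omega,j)$ if and only if three independent events occur. The increments in the window determined by $(\omega,j)$ agree with $\omega$. Before the window, the path stays strictly below its position at the start of the window. After the window, it stays weakly above its position at the end. The probability of this is $\alpha\prod_{i\neq j}\nu_0(\omega_i)$. On this event, $s(\omega)-R(\omega)$ is the number $U_k$ of integers that $\Sigma$ never visits. Hence
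\[
A_k=\alpha^{-1}\EE[t^{U_k}].
\]

The past of $\Sigma$ visits exactly the integers up to $G'=\max_{i\leq0}\Sigma_i$. Its future visits exactly the integers from $k-G''$ on, where $G''=k-\min_{i\geq1}\Sigma_i$. The variables $G'$ and $G''$ are independent. By the gambler's ruin formula, each is at least $j$ with probability $t^{2j}$. With $G=G'+G''$, we obtain
\[
U_k=(k-1-G)^+,\qquad \PP(G\geq j)=t^{2j}\big(1+j(1-t^2)\big),\quad j\geq0 .
\]
In particular $A_{\pm1}=\alpha^{-1}$. Equation \eqref{eq:ratio} and its mirror image become
\[
\partial_\eps\Lambda_\pm(\lambda;0)=z_0\sum_kq(k)h_{\pm k},\qquad h_k=\EE\big[t^{-\min(k,G+1)}\big].
\]
For $k\geq1$ we have
\begin{align*}
h_k-h_{k-1}&=t^{-k}(1-t)\,\PP(G\geq k-1)=(1-t)t^{k-2}\big(1+(k-1)(1-t^2)\big),\\
h_{-k+1}-h_{-k}&=(1-t)t^{k-1}.
\end{align*}
The sum of these two differences is $(t^{-1}-t)\chi_k(t)$, so that $h_j-h_{-j}=(t^{-1}-t)\sum_{k=1}^j\chi_k(t)$. Therefore
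\[
\partial_\eps(\Lambda_+-\Lambda_-)(\lambda;0)
=z_0\sum_{j\geq1}\big(q(j)-q(-j)\big)(h_j-h_{-j})
=z_0(t^{-1}-t)P_q(t).
\]
Since $z_0(t^{-1}-t)=2\tanh\lambda$, this proves \eqref{eq:firstorder} and Proposition~\ref{prop:expansion}.
\end{proof}

\subsection{Proof of non-convexity}

\begin{proof}[Proof of Theorem~\ref{thm:perturb}]
Define $\lambda_0$ by $\tanh\lambda_0=x$. Then $e^{-\lambda_0}=t(x)$, and the assumption $x>\frac13$ means that $\lambda_0>\frac12\log2$. By Proposition~\ref{prop:expansion}, the function
\[
\Delta(\lambda,\eps)=\frac{\Lambda_+(\lambda;\eps)-\Lambda_-(\lambda;\eps)}{\eps}
\]
is analytic near $(\lambda_0,0)$, with $\Delta(\lambda,0)=2\tanh(\lambda)P_q(e^{-\lambda})$.

Suppose that $t(x)$ is a simple zero of $P_q$. By the implicit function theorem, there are points $\lambda_\eps\to\lambda_0$ with $\Delta(\lambda_\eps,\eps)=0$ and $\partial_\lambda\Delta(\lambda_\eps,\eps)\neq0$. For small $\eps>0$, the functions $\Lambda_+(\cdot;\eps)$ and $\Lambda_-(\cdot;\eps)$ thus take the same value at $\lambda_\eps$ and have different derivatives there. Both derivatives tend to $\tanh\lambda_0=x$, so they lie in $J$ for small $\eps$. The first item follows from Lemma~\ref{lem:gap}.

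Suppose now that $P_q(t(x))$ is non-zero with sign $\sigma$. Since $(\log\cosh)''>0$, there are points $\lambda_\eps\to\lambda_0$ with $\partial_\lambda\Lambda_\sigma(\lambda_\eps;\eps)=x$. For small $\eps>0$, the number $\Delta(\lambda_\eps,\eps)$ has sign $\sigma$. By Lemma~\ref{lem:strict}, we then have $F_\sigma=\Lambda_\sigma>F_{-\sigma}$ near $\lambda_\eps$. Equation \eqref{eq:young} gives
\[
\psi_\sigma(x)=\lambda_\eps x-F_\sigma(\lambda_\eps)<\lambda_\eps x-F_{-\sigma}(\lambda_\eps)\leq\psi_{-\sigma}(x).
\]
By \eqref{eq:psisigma}, the probability $\PP(\sigma S_n\leq0\mid R_n\geq nx)$ tends to zero exponentially fast.
\end{proof}

\end{document}
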